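# Uniqueness for the logarithmic Schrödinger equation with convex potentials and on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the positive solutions of $-\Delta u+Vu=u\log u^2$ with zero Dirichlet data, for every open convex set $\Omega\subset\mathbb R^N$, every convex potential bounded below, and every $N\ge1$. If $\Omega$ is bounded or $V$ is coercive, there is exactly one positive solution. It is the ground state, it is nondegenerate, and it satisfies $D^2\log u\le -I$. No symmetry or smoothness is assumed. This answers questions of Gallo, Mosconi and Squassina, and proves the logarithmic analogue of Dancer's uniqueness conjecture in all dimensions. The main tool is an integral inequality for the positive part of the matrix $D^2\log u+I$.

## 1. Introduction

We study
$$-\Delta u+V(x)u=u\log u^2\quad\text{in }\Omega,\qquad u=0\ \text{ on }\partial\Omega\text{ and at infinity}.\tag{1.1}$$
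For $\Omega=\mathbb R^N$, Ji and Szulkin [13] found infinitely many solutions when $V$ is coercive, and a positive ground state for a class of bounded potentials. Variational methods do not tell us whether the ground state is unique, or whether there are other positive solutions.

### Previous results

*Symmetric or explicit cases.* For $\Omega=\mathbb R^N$ and $V=0$, the Gausson $e^{(N-|x|^2)/2}$ is the only positive solution up to translation. This is due to Serrin–Tang [17], d'Avenia–Montefusco–Squassina [9] and Troy [19]. Zhang and Zhang [21] proved uniqueness and nondegeneracy for a class of radial increasing potentials. These proofs reduce the problem to an ODE. For nonnegative quadratic potentials, the ground states are identified as explicit Gaussians in [22].

*Convex domains.* For $V=0$ and $\Omega$ bounded and convex, Gallo, Mosconi and Squassina [11] proved that at least one positive solution is log-concave. They leave open whether the positive solution is unique, whether even the ground state is unique, and whether their solution is a ground state [11, Remark 1.6].

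*Power nonlinearities.* Dancer [8] conjectured that $-\Delta u=u^p$, with $p>1$ subcritical, has a unique positive solution on each bounded convex domain. In the plane, Lin [15] proved uniqueness of the ground state, and the full conjecture was proved very recently in [7] (smooth domains) and [23]. For $N\ge3$ it is open [7, Remark 1.2]. We do not settle it here. We prove the corresponding statement for the logarithmic nonlinearity, in every dimension.

### Main results

Throughout we assume:

**(H)** $N\ge1$, the set $\Omega\subset\mathbb R^N$ is nonempty, open and convex, and $V:\Omega\to\mathbb R$ is convex and bounded below.

A *positive solution* is a function $u\in C^2(\Omega)$, $u>0$, that solves the equation and for which $\{u\ge\varepsilon\}$ is a compact subset of $\Omega$ for every $\varepsilon>0$. By Lemma 2.1, these are exactly the nonnegative nontrivial distributional solutions in $H_0^1(\Omega)$.

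**Theorem 1.1.** *Assume* (H), *and suppose that $\Omega$ is bounded or that $V(x)\to\infty$ as $|x|\to\infty$ in $\Omega$. Then* (1.1) *has exactly one positive solution. It is the ground state, it is nondegenerate with Morse index one, and $D^2\log u\le-I$ in $\Omega$.*

This is a special case of a complete classification. Set
$$\mathcal W(\varphi)=\int_\Omega\big(|\nabla\varphi|^2+V|\varphi|^2-|\varphi|^2\log|\varphi|^2\big)$$
on $E=\{\varphi\in H^1_0(\Omega):\int(|V|+|\log|\varphi|^2|)\,|\varphi|^2<\infty\}$, and
$$\mu=\mu(\Omega,V)=\inf\{\mathcal W(\varphi):\varphi\in E,\ \|\varphi\|_2=1\}.\tag{1.2}$$
Thus $\mu$ is the best constant in a logarithmic Sobolev inequality. We have
$$\mathcal W\big(\varphi/\|\varphi\|_2\big)=\mathcal W(\varphi)/\|\varphi\|_2^2+\log\|\varphi\|_2^2.\tag{1.3}$$
The action in [13] is $\frac12(\mathcal W+\|\cdot\|_2^2)$, and ground states minimize it on the Nehari set $\{\varphi\ne0:\mathcal W(\varphi)=0\}$. By (1.3), they are the minimizers of (1.2) multiplied by $e^{\mu/2}$.

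Let $Z$ be the linear space of translation symmetries:
$$Z=\{z\in\mathbb R^N:\ \Omega+tz=\Omega\text{ and }V(\cdot+tz)=V\text{ for all }t\in\mathbb R\}.$$

**Theorem 1.2.** *Assume* (H). *A positive solution exists if and only if all sublevel sets of $V|_{\Omega\cap Z^\perp}$ are bounded. Every positive solution $u$ has the following properties.*

**(a)** *$D^2\log u\le-I$ in $\Omega$.*

**(b)** *The positive solutions are exactly the functions $u(\cdot-z)$, $z\in Z$. Moreover $\mu=\log\|u\|_2^2$, and the real minimizers of* (1.2) *are exactly $\pm u(\cdot-z)/\|u\|_2$, $z\in Z$.*

**(c)** *The Dirichlet operator $\mathcal L=-\Delta+V-\log u^2-2$ has Morse index one, and $\ker\mathcal L=\{\partial_zu:z\in Z\}$.*

The Gausson gives equality in (a), so the constant is sharp. We derive three consequences.

**Corollary 1.3 (Brunn–Minkowski inequality).** *For bounded open convex sets $\Omega_0,\Omega_1\subset\mathbb R^N$ and $t\in[0,1]$,*
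$$\mu\big((1-t)\Omega_0+t\Omega_1,0\big)\le(1-t)\,\mu(\Omega_0,0)+t\,\mu(\Omega_1,0).$$

The analogous statement for the first Dirichlet eigenvalue is due to Brascamp and Lieb [2].

**Corollary 1.4 (stability).** *Let $u$ be as in Theorem 1.1. For each $\varepsilon>0$ there is $\delta>0$ such that every complex-valued $\psi\in E$ with $\big|\|\psi\|_2-\|u\|_2\big|<\delta$ and $\mathcal W(\psi)<\delta$ satisfies $\inf_\theta\|\psi-e^{i\theta}u\|_{H^1}<\varepsilon$.*

Since $\mathcal W(u)=0$, the standing wave $u$ is orbitally stable among solutions of the time-dependent equation that conserve mass and do not increase $\mathcal W$.

**Corollary 1.5 (powers).** *For each bounded open convex $\Omega\subset\mathbb R^N$ there is $q_0>1$ such that, for $1<q<q_0$, the Dirichlet problem for $-\Delta u=\frac2{q-1}(u^q-u)$ in $\Omega$ has exactly one positive solution.*

### Idea of the proof

The function $w=\log u$ solves
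$$\Delta w+|\nabla w|^2+2w=V.\tag{1.4}$$
The term $2w$ has the wrong sign for concavity maximum principles. A continuation argument, as in [11], only reaches solutions on one branch.

We use instead the matrix $S=D^2w+I$, which is, up to a constant factor, the Euclidean version of the tensor in Perelman's entropy formula [16]. It satisfies $\operatorname{div}(u^2S)=u^2\nabla V$. We test this identity against the weighted divergence of the positive part $S_+$. Convexity of $V$ and the symmetry of the third derivatives of $w$ force $\operatorname{div}(u^2S_+)=0$. A compactly supported, positive semidefinite, divergence-free matrix field must vanish. This gives (a) for every solution, and the rest follows by comparison with the Gaussian measure.

## 2. Preliminaries

Replacing $(V,u)$ by $(V+c,e^{c/2}u)$ preserves the equation and adds $c$ to $\mu$. **In Sections 2, 4 and 5 we therefore assume $V\ge0$.** Let
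$$Y=\Big\{\varphi\in H_0^1(\Omega):\ \|\varphi\|_Y^2:=\int|\nabla\varphi|^2+(1+V+|x|^2)\varphi^2<\infty\Big\}.$$
Truncation and mollification show that $C_c^\infty(\Omega)$ is dense in $Y$. Also $Y\subset E$, by the Sobolev inequality and the bound $-s\log s\le|x|^2s+e^{-|x|^2}$ for $s\ge0$.

We use Vázquez's maximum principle [20] in the following form.

**(V)** Let $v\ge0$, $v\not\equiv0$, be a bounded $C^2$ function on a domain $D$, with $\Delta v\le Cv-v\log v^2$. Then $v>0$. If moreover $D$ is smooth, $v\in C^1(\overline D)$ and $v=0$ on $\partial D$, then $\nabla v\ne0$ on $\partial D$.

His hypotheses hold because, for large $C$, the function $\beta(s)=s(C-\log s^2)$ is increasing on $[0,\sup v]$ and $\int_{0^+}(s\beta(s))^{-1/2}\,ds=\infty$.

**Lemma 2.1.** (i) *A positive solution $u$ belongs to $Y$, and $\mathcal W(u)=0$.*

(ii) *A nonnegative nontrivial distributional solution $u\in H_0^1(\Omega)$ is a positive solution.*

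*Proof.* (i) Outside a large ball $\log u^2\le-1$, so $-\Delta u+u\le0$ there. Comparison gives $u\le Ce^{-|x|}$. Testing the equation with the compactly supported function $(u-\varepsilon)_+$ gives
$$\int_{\{u>\varepsilon\}}|\nabla u|^2+\int Vu(u-\varepsilon)_+=\int(u-\varepsilon)_+\,u\log u^2 .$$
Let $\varepsilon\to0$, using monotone convergence on the left and dominated convergence on the right.

(ii) For each $\varepsilon\in(0,1)$, the zero extension of $u$ is a weak subsolution of $-\Delta u\le C_\varepsilon u^\varepsilon\cdot u$ in $\mathbb R^N$, and $u^\varepsilon\in L^{2/\varepsilon}(\mathbb R^N)$. For small $\varepsilon$, Moser's estimate gives $\sup_{B_1(x)}u\le C\|u\|_{L^2(B_2(x))}$ with $C$ independent of $x$. Hence $u$ is bounded, tends to $0$ at infinity, and satisfies $-\Delta u\le C$.

Let $d$ be the distance to a supporting hyperplane of $\Omega$. For a large constant $A$, independent of the hyperplane, comparison gives $u\le A(2d-d^2)$ in $\Omega\cap\{d<1\}$. So $u\to0$ at $\partial\Omega$. Since $V$ is locally Lipschitz, interior regularity gives $u\in C^2(\Omega)$. Finally (V), applied on relatively compact subdomains, gives $u>0$. ∎

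**Lemma 2.2.** (i) *If $\varphi$ minimizes* (1.2), *then $e^{\mu/2}|\varphi|$ is a positive solution, and $\varphi/|\varphi|$ is constant.*

(ii) *If the sublevel sets of $V$ are bounded, every minimizing sequence has a subsequence converging in $H^1$ to a minimizer.*

*Both statements also hold for complex-valued functions, with the same $\mu$.*

*Proof.* Since $\mathcal W(|\varphi|)\le\mathcal W(\varphi)$, the real and complex infima agree. Fix $r>2$ close to $2$. For $\|\varphi\|_2=1$, the Gagliardo–Nirenberg inequality gives
$$\int|\varphi|^2(\log|\varphi|^2)_+\le C\|\varphi\|_r^r\le\tfrac12\|\nabla\varphi\|_2^2+C_N.\tag{2.1}$$
In particular $\mu$ is finite.

(i) By (1.3), $|\varphi|$ minimizes $\mathcal W(v)+\|v\|_2^2(\log\|v\|_2^2-\mu)$ without constraint. Variations in $C_c^\infty(\Omega)$ show that $e^{\mu/2}|\varphi|$ is a distributional solution, and Lemma 2.1 applies. As $|\varphi|$ is continuous and positive,
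$$0=\mathcal W(\varphi)-\mathcal W(|\varphi|)=\int|\varphi|^2\,\big|\nabla(\varphi/|\varphi|)\big|^2 .$$

(ii) By (2.1), the three quantities
$$\int|\nabla\varphi_n|^2,\qquad\int V|\varphi_n|^2,\qquad\int|\varphi_n|^2(\log|\varphi_n|^2)_-$$
are bounded. Since the sublevel sets of $V$ are bounded, a subsequence converges weakly in $H_0^1$, almost everywhere, and strongly in $L^2\cap L^r$. Then $\int|\varphi_n|^2(\log|\varphi_n|^2)_+$ converges to its value at the limit, and the three quantities above are lower semicontinuous. So the limit is a minimizer, and each of the three quantities converges to its value at the limit. This gives strong convergence in $H^1$. ∎

## 3. The key inequality

For a symmetric matrix $S$ and a function $\eta:\mathbb R\to\mathbb R$, the matrix $\eta(S)$ is obtained by applying $\eta$ to the eigenvalues. The choice $\eta(t)=t_+$ defines $S_+$.

We use the Daleckii–Krein formula [1, Theorem V.3.3]. If $\eta\in C^1$, then $S\mapsto\eta(S)$ is $C^1$, and its derivative at $\operatorname{diag}(s_1,\dots,s_N)$ is
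$$(B_{ij})\mapsto(\theta_{ij}B_{ij}),\qquad\theta_{ij}=\frac{\eta(s_i)-\eta(s_j)}{s_i-s_j},\tag{3.1}$$
where $\theta_{ij}=\eta'(s_i)$ if $s_i=s_j$.

**Proposition 3.1.** *Let $D\subset\mathbb R^N$ be open and $w\in C^3(D)$. Put $\rho=e^{2w}$ and $S=D^2w+I$. Suppose that $S\le0$ outside a compact set $K\subset D$, and that*
$$\Delta w+|\nabla w|^2+2w=U+r,$$
*where $U\in C^2(D)$, $D^2U\ge0$ and $r\in C^1(D)$. Then*
$$\int_D\rho\operatorname{tr}S_+\le\Big(\int_K\rho|x|^2\Big)^{1/2}\Big(\int_K\rho|\nabla r|^2\Big)^{1/2}.\tag{3.2}$$

*Proof.* Subscripts on $w$ denote partial derivatives. For a vector field $\xi$ put
$$\operatorname{div}_\rho\xi=\rho^{-1}\operatorname{div}(\rho\xi)=\operatorname{div}\xi+2\nabla w\cdot\xi .$$
For a matrix field $A$, let $\operatorname{div}_\rho A$ be the vector whose $j$th entry is $\operatorname{div}_\rho(Ae_j)$.

*Step 1: two identities.* We have $(\operatorname{div}_\rho S)_j=\partial_j\Delta w+2\sum_iw_iw_{ij}+2w_j$. Thus
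$$\operatorname{div}_\rho S=\nabla U+\nabla r.\tag{3.3}$$
Next, let $\xi,\zeta$ be $C^1$ vector fields, with $\xi$ compactly supported. The weighted Bochner identity reads
$$\int\rho\,(\operatorname{div}_\rho\xi)(\operatorname{div}_\rho\zeta)=\int\rho\sum_{i,k}\big(\partial_i\xi^k\,\partial_k\zeta^i-2w_{ik}\,\xi^k\zeta^i\big).\tag{3.4}$$
For smooth $\zeta$, it follows from two integrations by parts and the relation $\partial_k\operatorname{div}_\rho\zeta=\operatorname{div}_\rho(\partial_k\zeta)+2\sum_iw_{ik}\zeta^i$. The general case follows by approximating $\zeta$ in $C^1_{\rm loc}$.

*Step 2: the sign of the cross term.* Given $\varepsilon>0$, choose $\eta\in C^1(\mathbb R)$ with
$$\eta=0\text{ on }(-\infty,0],\qquad0\le\eta'\le1,\qquad0\le t_+-\eta(t)\le\varepsilon .$$
Set $M=\eta(S)$ and $P=M-S$. Both are $C^1$, and $M\ge0$ is supported in $K$. Apply (3.4) to $\xi=Me_j$, $\zeta=Pe_j$ and sum over $j$:
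$$\int\rho\,\operatorname{div}_\rho M\cdot\operatorname{div}_\rho P=\int\rho\sum_{i,j,k}\partial_iM_{kj}\,\partial_kP_{ij}-2\int\rho\operatorname{tr}(M\,D^2w\,P).\tag{3.5}$$

Both integrands on the right are invariant under rotations of the coordinates. At a given point we may therefore assume $S=\operatorname{diag}(s_1,\dots,s_N)$. Since $\partial_iS_{kj}=w_{ijk}$ is symmetric in all three indices, (3.1) gives
$$\partial_iM_{kj}=\theta_{kj}\,w_{ijk},\qquad\partial_kP_{ij}=(\theta_{ij}-1)\,w_{ijk}.$$
All the $\theta_{ij}$ lie in $[0,1]$, so
$$\sum_{i,j,k}\partial_iM_{kj}\,\partial_kP_{ij}=-\sum_{i,j,k}\theta_{kj}(1-\theta_{ij})\,w_{ijk}^2\le0 .$$
Furthermore,
$$\operatorname{tr}(M\,D^2w\,P)=\sum_i\eta(s_i)(s_i-1)\big(\eta(s_i)-s_i\big).$$
Only indices with $s_i>0$ contribute. For these, $0\le\eta(s_i)\le s_i$ and $|\eta(s_i)-s_i|\le\varepsilon$. Since $S$ is bounded on $K$, (3.5) yields
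$$\int\rho\,\operatorname{div}_\rho M\cdot\operatorname{div}_\rho P\le C\varepsilon,\tag{3.6}$$
with $C$ independent of $\varepsilon$.

*Step 3: conclusion.* Write $\|\cdot\|$ for the norm of $L^2(K,\rho\,dx)$. Since $M\ge0$ and $D^2U\ge0$,
$$\int\rho\,\operatorname{div}_\rho M\cdot\nabla U=-\int\rho\operatorname{tr}(M\,D^2U)\le0 .$$
Using $M=S+P$, (3.3) and (3.6), we obtain
$$\|\operatorname{div}_\rho M\|^2\le\|\operatorname{div}_\rho M\|\,\|\nabla r\|+C\varepsilon .$$
Hence $\|\operatorname{div}_\rho M\|^2\le\|\nabla r\|^2+2C\varepsilon$. One more integration by parts gives
$$\int\rho\operatorname{tr}M=-\int\rho\;x\cdot\operatorname{div}_\rho M\le\|x\|\,\big(\|\nabla r\|^2+2C\varepsilon\big)^{1/2}.$$
Let $\varepsilon\to0$. ∎

The hypothesis on the support of $S_+$ comes from a classical boundary observation; compare [4, 14].

**Lemma 3.2.** *Let $D$ be a smooth bounded convex domain with positive principal curvatures (an interval if $N=1$). Let $v\in C^2(\overline D)$ be positive in $D$, with $v=0$ and $\nabla v\ne0$ on $\partial D$. Then $D^2\log v\le-I$ near $\partial D$.*

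*Proof.* On $\partial D$, the restriction of $D^2v$ to the tangent space $(\nabla v)^\perp$ equals $-|\nabla v|$ times the second fundamental form, so it is negative definite. By compactness there are $A,c>0$ such that $D^2v-A\,\nabla v\otimes\nabla v\le-cI$ in a neighbourhood of $\partial D$. At points of this neighbourhood where $0<v\le\min(c,1/A)$,
$$D^2\log v=\frac1v\Big(D^2v-\frac{\nabla v\otimes\nabla v}{v}\Big)\le-\frac cv\,I\le-I.\qquad∎$$

## 4. Proof of Theorem 1.2(a)

Let $u$ be any positive solution. We approximate it on smooth domains. Since $u$ is not yet known to be nondegenerate, it need not persist under perturbation of the data. We therefore add a penalty term, whose effect is controlled by (3.2).

Choose domains $D_n$ as in Lemma 3.2, with $\overline{D_n}\subset\Omega$, such that each compact subset of $\Omega$ lies in $D_n$ for all large $n$. Mollifying $V$ with an even kernel gives smooth convex functions $V_n$ near $\overline{D_n}$, with
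$$V\le V_n\le V+1/n\quad\text{on }\overline{D_n}.$$

Put $F(s)=s\log s^2$. The set $\{\log u^2+3\ge0\}$ is compact in $\Omega$. So there is $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$, $\chi\not\equiv0$ and $\chi\ge\log u^2+3$ in $\Omega$. Since $F'(s)=\log s^2+2$,
$$F(u(x))-F(s)\le(\chi(x)-1)\,(u(x)-s)\qquad\text{for }0\le s\le u(x).\tag{4.1}$$

For $n$ so large that $\operatorname{supp}\chi\subset D_n$, consider
$$-\Delta u_n+V_nu_n=F(u_n)+\chi\,(u-u_n)\ \text{ in }D_n,\qquad u_n=0\ \text{ on }\partial D_n.\tag{4.2}$$
Here $0$ is a subsolution and $u$ is a supersolution. Hence there is a weak solution with $0\le u_n\le u$ (see [18, Theorem I.2.4]). As $F$ is locally Hölder continuous, elliptic regularity gives $u_n\in C^2(\overline{D_n})$.

We have $u_n\not\equiv0$ because $\chi u\not\equiv0$. By (V), $u_n>0$ in $D_n$ and $\nabla u_n\ne0$ on $\partial D_n$. Interior Schauder estimates then give $u_n\in C^3(D_n)$.

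We next show that $u_n\to u$. Subtracting the equations and using (4.1) and $V\ge0$,
$$\begin{aligned}-\Delta(u-u_n)&=(V_n-V)u_n-V(u-u_n)+F(u)-F(u_n)-\chi(u-u_n)\\&\le\|u\|_\infty/n-(u-u_n).\end{aligned}$$
The maximum principle gives
$$0\le u-u_n\le\max\Big\{\|u\|_\infty/n,\ \max_{\partial D_n}u\Big\}\longrightarrow0 .$$
It follows that $\Delta(u-u_n)\to0$ locally uniformly, and so $u_n\to u$ in $C^1_{\rm loc}(\Omega)$.

By (4.2), the function $w_n=\log u_n$ satisfies
$$\Delta w_n+|\nabla w_n|^2+2w_n=V_n+r_n,\qquad r_n=\chi\,(1-u/u_n).$$
The functions $r_n$ are supported in $\operatorname{supp}\chi$ and tend to $0$ in $C^1$. By Lemma 3.2, Proposition 3.1 and Lemma 2.1(i),
$$\int_{D_n}u_n^2\operatorname{tr}(D^2w_n+I)_+\le\Big(\int_\Omega|x|^2u^2\Big)^{1/2}\|u\|_2\,\|\nabla r_n\|_\infty\longrightarrow0 .$$
Since $u_n\to u>0$ locally uniformly, we have $(D^2w_n+I)_+\to0$ in $L^1_{\rm loc}(\Omega)$ and $w_n\to\log u$ locally uniformly. Hence $D^2\log u+I\le0$ in the sense of distributions, and therefore pointwise. ∎

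## 5. The rest of Theorem 1.2

Fix a positive solution $u$. Put $w=\log u$ and $m=\|u\|_2^2$, and define the probability measures
$$d\nu=m^{-1}u^2\,dx,\qquad d\gamma=\pi^{-N/2}e^{-|x|^2}\,dx .$$

We use two known results.

**Caffarelli's contraction theorem** [3]. If a probability measure $\nu$ has a log-concave density with respect to $\gamma$, there is a $1$-Lipschitz map $T$, the gradient of a convex function, that pushes $\gamma$ forward to $\nu$. In particular, $DT$ is symmetric and $0\le DT\le I$ almost everywhere.

**The Gaussian inequalities.** Write $\operatorname{Ent}_\gamma(h)=\int h\log h\,d\gamma-(\int h\,d\gamma)\log\int h\,d\gamma$. For real $g\in H^1(\gamma)$,
$$\operatorname{Ent}_\gamma(g^2)\le\int|\nabla g|^2d\gamma,\qquad2\operatorname{Var}_\gamma(g)\le\int|\nabla g|^2d\gamma.\tag{5.1}$$
The first is Gross's inequality [12]. Equality holds in it only if $g$ is a multiple of some $e^{a\cdot x}$ (Carlen [5]). Equality holds in the second only if $g$ is affine.

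By part (a), $2w+|x|^2$ is concave, so Caffarelli's theorem applies to our $\nu$. The use of $T$ to study equality cases follows De Philippis and Figalli [10].

**Lemma 5.1.** *Let $\varphi\in Y$, $f=\varphi/u$ and $g=f\circ T$. Then $\int|w|\varphi^2<\infty$, $g\in H^1(\gamma)$, and*
$$\int|\nabla\varphi|^2+(V-\log u^2)\varphi^2=m\int|\nabla f|^2d\nu\ \ge\ m\int|\nabla g|^2d\gamma.\tag{5.2}$$
*Equality implies $\nabla g=(\nabla f)\circ T$ almost everywhere.*

*Proof.* Fix $x_0\in\Omega$. Concavity gives $-w(x)\le-w(x_0)+|x-x_0|\,|\nabla w(x)|$. As $w$ is bounded above,
$$|w|\le C(1+|x|^2)+\tfrac18|\nabla w|^2 .$$
For $\varphi\in C_c^\infty(\Omega)$, multiply (1.4) by $\varphi^2$ and integrate:
$$\int\varphi^2|\nabla w|^2=\int(V-2w)\varphi^2+2\int\varphi\,\nabla\varphi\cdot\nabla w\le C\|\varphi\|_Y^2+\tfrac12\int\varphi^2|\nabla w|^2 .$$
Hence
$$\int\varphi^2\big(|w|+|\nabla w|^2\big)\le C\|\varphi\|_Y^2,\tag{5.3}$$
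and this extends to $Y$ by density.

For $\varphi\in C_c^\infty(\Omega)$, the identity in (5.2) follows from $u\nabla f=\nabla\varphi-\varphi\nabla w$, an integration by parts, and (1.4). The chain rule gives $\nabla g=DT\,(\nabla f)\circ T$. Both formulas extend to $Y$ by density, using (5.3) and the fact that $T$ pushes $\gamma$ to $\nu$.

Finally, a symmetric matrix $0\le B\le I$ satisfies $|B\xi|\le|\xi|$, with equality only if $B\xi=\xi$. This gives the inequality and the equality case. ∎

**Lemma 5.2.** *Suppose $a\cdot\nabla w=-(a\cdot x+c)$ in $\Omega$, for some $a\in\mathbb R^N$ and $c\in\mathbb R$. Then $a\in Z$, and*
$$w(x+ta)=w(x)-t(a\cdot x+c)-\tfrac12t^2|a|^2\qquad(x\in\Omega,\ t\in\mathbb R).\tag{5.4}$$

*Proof.* Integration gives (5.4) on the interval of those $t$ for which $x+ta\in\Omega$. Since $w\to-\infty$ at $\partial\Omega$, this interval has no finite endpoint. Inserting (5.4) into (1.4) gives
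$$V(x+ta)=V(x)-2t\big(a\cdot\nabla w(x)+a\cdot x+c\big)=V(x).\qquad∎$$

### Proof of (b)

Let $\varphi\in Y$ with $\|\varphi\|_2=1$, and let $f,g$ be as in Lemma 5.1. Then
$$m\operatorname{Ent}_\gamma(g^2)=m\operatorname{Ent}_\nu(f^2)=\int\varphi^2\log\varphi^2-\int\varphi^2\log u^2+\log m .$$
Together with (5.2), this gives
$$\frac{\mathcal W(\varphi)-\log m}{m}=\Big[\int|\nabla f|^2d\nu-\int|\nabla g|^2d\gamma\Big]+\Big[\int|\nabla g|^2d\gamma-\operatorname{Ent}_\gamma(g^2)\Big].\tag{5.5}$$
Both brackets are nonnegative, so $\mathcal W(\varphi)\ge\log m$.

For a normalized $\varphi\in E$, apply this to the normalizations of $\zeta(x/R)\varphi\in Y$, where $\zeta$ is a standard cutoff. Letting $R\to\infty$ gives the same bound, by dominated convergence. On the other hand, $\mathcal W(u/\sqrt m)=\log m$ by Lemma 2.1 and (1.3). Thus $\mu=\log m$. Since $u$ was arbitrary, every positive solution has squared $L^2$ norm $e^\mu$ and is a ground state.

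Let $\tilde u$ be another positive solution. Then $\varphi=\tilde u/\sqrt m$ lies in $Y$ and makes both brackets in (5.5) vanish. So $g$ is a multiple of some $e^{a\cdot x}$, and
$$(\nabla f)\circ T=\nabla g=a\,(f\circ T)\quad\text{a.e.}$$
Hence $\nabla f=af$ holds $\nu$-almost everywhere, and so everywhere in $\Omega$. That is, $\log\tilde u=w+a\cdot x+b$ for some $b\in\mathbb R$. Subtracting the equations (1.4) for $\log\tilde u$ and $w$ gives
$$a\cdot\nabla w=-\big(a\cdot x+b+\tfrac12|a|^2\big).\tag{5.6}$$
By Lemma 5.2, $a\in Z$. Formula (5.4) with $t=-1$ then says that $\tilde u=u(\cdot-a)$.

Conversely, translates of $u$ by elements of $Z$ are positive solutions. The description of the minimizers now follows from Lemma 2.2(i). ∎

### Proof of (c)

Part (a) gives $-w\ge|x|^2/4-C$. Together with (5.3), this shows that the form domain of $\mathcal L$ is $Y$. By Lemma 5.1, the quadratic form of $\mathcal L$ at $\psi=fu\in Y$ is
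$$Q(\psi)=m\int\big(|\nabla f|^2-2f^2\big)d\nu\ \ge\ m\int\big(|\nabla g|^2-2g^2\big)d\gamma .$$
We have $\mathcal Lu=-2u$. If $\int\psi u=0$, then $\int g\,d\gamma=0$, so $Q(\psi)\ge0$ by (5.1). Hence the Morse index is one.

Let $\psi\in\ker\mathcal L$. Then $\int\psi u=0$ and $Q(\psi)=0$. So $g$ is affine and $(\nabla f)\circ T=\nabla g$, which means that $f=a\cdot x+c$ for some $a,c$. Since
$$\mathcal L(fu)=-u\,(\Delta f+2\nabla w\cdot\nabla f+2f),\tag{5.7}$$
we get $a\cdot\nabla w=-(a\cdot x+c)$. Thus $\psi=-\partial_au$, and $a\in Z$ by Lemma 5.2.

Conversely, let $0\neq z\in Z$ and apply the proof of (b) to $\tilde u=u(\cdot-z)$. As $u$ has no nonzero period, (5.6) holds with $a=z$. So $\partial_zu=-(z\cdot x+c)u$ for some $c$. By (5.4), $u$ is the product of a Gaussian in $z\cdot x$ and a function of the orthogonal variables. Hence $\partial_zu\in Y$, and $\mathcal L\,\partial_zu=0$ by (5.7). ∎

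### Proof of the existence criterion

Write $\Omega=\Omega'\times Z$, where $\Omega'=\Omega\cap Z^\perp$.

Suppose that $V|_{\Omega'}$ has bounded sublevel sets. Lemma 2.2 gives a positive solution on $\Omega'$. (If $\Omega'$ is a point, take the constant $e^{V/2}$.) Its product with the Gausson on $Z$ is a positive solution on $\Omega$.

Conversely, suppose that a positive solution $u$ exists, and that there are $x_n\in\Omega'$ with $|x_n|\to\infty$ and $V(x_n)\le C$. We may assume $x_n/|x_n|\to e$, a unit vector in $Z^\perp$. For $x\in\Omega$, the convex combinations $x+(x_n-x)/|x_n|$ tend to $x+e$. So the open set $\Omega+e$ lies in $\overline\Omega$, and hence in $\Omega$. Convexity of $V$ gives $V(x+e)\le V(x)$.

Therefore $u(\cdot-e)$, extended by zero, belongs to $E$, and $\mathcal W(u(\cdot-e))\le\mathcal W(u)$. Its normalization is a minimizer, so (b) forces $e\in Z$. This is a contradiction. ∎

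This completes the proof of Theorem 1.2. Under the hypotheses of Theorem 1.1, $Z=\{0\}$ and the sublevel sets of $V$ are bounded, so Theorem 1.1 follows.

## 6. Proofs of the corollaries

### Proof of Corollary 1.3

Put $\Omega_\tau=(1-\tau)\Omega_0+\tau\Omega_1$ and $h(\tau)=\mu(\Omega_\tau,0)$ for $\tau\in[0,1]$. We show that $h$ has a supporting line at every $t\in(0,1)$, by applying Theorem 1.1 in dimension $N+1$.

First, $h$ is Lipschitz. After translations, $0\in\Omega_0\cap\Omega_1$. Comparing support functions gives $\Omega_\sigma\subset\lambda\Omega_\tau$ with $\lambda=1+C|\sigma-\tau|$. If $\varphi$ is a minimizer on $\Omega_\sigma$, the test function $\lambda^{N/2}\varphi(\lambda\,\cdot)$ gives
$$h(\tau)\le h(\sigma)+(\lambda^2-1)\|\nabla\varphi\|_2^2 .$$
All the $\Omega_\sigma$ contain a fixed ball, so $\|\nabla\varphi\|_2$ is uniformly bounded by (2.1). This proves the claim. Fix $L>\operatorname{Lip}h$.

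For $\delta>0$ and $|\ell|\le L$, consider the bounded open convex set
$$G_\delta=\{(s,x):0<\delta s<1,\ x\in\Omega_{\delta s}\}\subset\mathbb R^{1+N}$$
with the linear potential $\ell\delta s$. Let $\varphi=\varphi_{\delta,\ell}$ be its unique positive normalized minimizer. Let $\pi_{\delta,\ell}$ be the law of $\delta s$ under the measure $\varphi^2\,ds\,dx$.

By uniqueness and Lemma 2.2(ii), the mean of $\pi_{\delta,\ell}$ is continuous in $\ell$. The measure $\varphi^2\,ds\,dx$ is a $1$-Lipschitz image of $\gamma$, so (5.1) gives
$$\operatorname{Var}\pi_{\delta,\ell}\le\delta^2/2.\tag{6.1}$$

Write $\varphi(s,x)=\alpha(s)\phi_s(x)$, where $\alpha(s)=\|\varphi(s,\cdot)\|_2$. For almost every $s$ we have $\phi_s\in H_0^1(\Omega_{\delta s})$ and $|\alpha'(s)|\le\|\partial_s\varphi(s,\cdot)\|_2$. Splitting $\log\varphi^2=\log\alpha^2+\log\phi_s^2$ gives
$$\mu(G_\delta,\ell\delta s)\ge\mu(\mathbb R,0)+\int\big(h(\tau)+\ell\tau\big)\,d\pi_{\delta,\ell}(\tau).$$

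For an upper bound, fix $\tau\in(0,1)$ and nearly optimal normalized functions $\beta\in C_c^\infty(\mathbb R)$ and $\phi\in C_c^\infty(\Omega_\tau)$. The product $\beta(s-\tau/\delta)\phi(x)$ is admissible for small $\delta$. So if $\delta\to0$ and $\ell_\delta\to\ell$,
$$\limsup\mu(G_\delta,\ell_\delta\delta s)\le\mu(\mathbb R,0)+\min_{\tau\in[0,1]}\big(h(\tau)+\ell\tau\big).$$
Hence every weak limit of $\pi_{\delta,\ell_\delta}$ is supported on the set of minimum points of $h(\tau)+\ell\tau$.

This set is $\{0\}$ for $\ell=L$ and $\{1\}$ for $\ell=-L$. Given $t\in(0,1)$ and small $\delta$, the intermediate value theorem therefore gives $\ell_\delta\in[-L,L]$ for which $\pi_{\delta,\ell_\delta}$ has mean $t$. By (6.1), these measures converge to the point mass at $t$. Along a subsequence $\ell_\delta\to\ell$, so $t$ minimizes $h(\tau)+\ell\tau$ on $[0,1]$. This is the required supporting line. ∎

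### Proof of Corollary 1.4

Suppose that $\|\psi_n\|_2\to\|u\|_2$ and $\limsup\mathcal W(\psi_n)\le0$. By (1.3) and Theorem 1.2(b), $\psi_n/\|\psi_n\|_2$ is a minimizing sequence for (1.2). By Lemma 2.2 and uniqueness, a subsequence of $\psi_n$ converges in $H^1$ to $e^{i\theta}u$ for some $\theta$. The statement follows by contradiction. ∎

### Proof of Corollary 1.5

Existence for subcritical $q$ is contained in [11, Theorem 1.2]. By [11, Theorem 1.3], every sequence of positive solutions with $q_n\downarrow1$ has a subsequence converging uniformly on $\overline\Omega$ to a positive solution of (1.1) with $V=0$. By Theorem 1.1, the limit is the unique solution $u$.

Suppose that $u_n\ne\tilde u_n$ are positive solutions for $q_n\downarrow1$. The function $\psi_n=(u_n-\tilde u_n)/\|u_n-\tilde u_n\|_2$ solves
$$-\Delta\psi_n=c_n\psi_n,\qquad c_n=\frac{2}{q_n-1}\big(q_n\,\xi_n^{\,q_n-1}-1\big),$$
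where $\xi_n(x)$ lies between $u_n(x)$ and $\tilde u_n(x)$. The functions $c_n$ are uniformly bounded above, and they converge locally uniformly to $\log u^2+2$.

Hence $\psi_n$ is bounded in $H_0^1(\Omega)=Y$. A subsequence converges weakly in $H_0^1$ and strongly in $L^2$ to some $\psi$ with $\|\psi\|_2=1$ and $\mathcal L\psi=0$. This contradicts Theorem 1.2(c). ∎
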